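\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotc}{\mathfrak{c}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\Ei}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{center}
{\Large\bf Sharp H\"older kernel estimates for Robin operators}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
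Let $K$ be the heat kernel of
\[
A=-\sum_{k,l=1}^d\partial_l\,c_{kl}\,\partial_k+\sum_{k=1}^d a_k\,\partial_k-\sum_{k=1}^d\partial_k\,b_k+a_0
\]
on a bounded Lipschitz domain, with the boundary condition $\partial_\nu u+\beta u=0$.
The $c_{kl}$ are real and measurable, and the other coefficients are complex.
For bounded coefficients ter Elst and Wong estimated $K$ and its H\"older differences by a Gaussian with an unspecified constant in the exponent.
We replace this Gaussian by the Neumann kernel $P$ of the principal part, taken at the same time and the same points, and we prove the matching lower bound for real coefficients.

For lower-order coefficients and $\beta$ in the whole subcritical range of Lebesgue spaces we find the optimal growth of $K_t/P_t$ as $t\downarrow0$, and hence the exact range of exponents in which this quotient is always bounded.
In that range it tends to $1$, uniformly in both space variables, if $c_{kl}=c_{lk}$ and $a_k=b_k$.
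\end{abstract}

\section{Introduction}\label{S1}

Since the work of Aronson \cite{Aro} it is known that heat kernels of divergence form operators with real measurable coefficients lie between two Gaussians.
For the Robin condition $\partial_\nu u+\beta u=0$ on a bounded Lipschitz domain, with $\beta$ real and bounded, the upper bound is due to Arendt--ter Elst \cite{AE} and Daners \cite{Dan1}, \cite{Dan2}.
Ter Elst and Wong allowed $\beta$ and the lower-order coefficients to be bounded and complex.
In \cite{EW} Theorem~1.1 they proved that
\[
|K_t(x,y)|\le c\,t^{-d/2}\,e^{-\gamma|x-y|^2/t}\,e^{\omega t}
\]
for some $\gamma>0$, together with a H\"older version of this bound.
For real self-adjoint operators they added a lower bound with a different~$\gamma$.
There are related estimates for systems \cite{CK}, and for mixed boundary conditions on general open sets \cite{BCE}.
Bounds of this type lose a factor $e^{c|x-y|^2/t}$, so they give the size of the kernel only if $|x-y|$ is at most of order $t^{1/2}$.

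Much less is known without this loss.
If $\beta\ge0$ and there are no lower-order terms, then the Robin kernel lies below the Neumann kernel; see \cite{GMNO}.
The traces of the Robin and Neumann kernels of the Laplacian on a Lipschitz set are compared in \cite{FL}.
For $-\Delta+V$ on $\Ri^d$, Zhang \cite{Zha} and Bogdan--Dziuba\'nski--Szczypkowski \cite{BDS} gave criteria for comparability with the Gauss kernel.
They use the explicit density of the Brownian bridge, and there is no such formula if the coefficients are measurable or the boundary is Lipschitz.
In this paper we remove the loss in the setting of \cite{EW}, and we determine how far this is possible for unbounded coefficients.

Let $d\ge2$ and let $\Omega\subset\Ri^d$ be a bounded connected open set which is locally the region below a Lipschitz graph. Write $\Gamma=\partial\Omega$.
Let $C=(c_{kl})\colon\Omega\to\Ri^{d\times d}$ be measurable, with $\|C(x)\|\le M$ and $C(x)\xi\cdot\xi\ge\mu|\xi|^2$ for all $x\in\Omega$ and $\xi\in\Ri^d$, where $\mu,M>0$.
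Let
\begin{equation}\label{eexp}
p\in(d,\infty],\qquad q\in(d/2,\infty],\qquad m\in(d-1,\infty],
\end{equation}
and let $a,b\in L_p(\Omega,\Ci^d)$, $a_0\in L_q(\Omega,\Ci)$ and $\beta\in L_m(\Gamma,\Ci)$ have norm at most $M$.
On $W^{1,2}(\Omega)$ define
\begin{align}
\gota_C(u,v)&=\int_\Omega\sum_{k,l=1}^dc_{kl}\,(\partial_ku)\,\overline{\partial_lv},\nonumber\\
\gotb(u,v)&=\int_\Omega\Big((a\cdot\nabla u)\,\overline v+u\,b\cdot\overline{\nabla v}+a_0\,u\,\overline v\Big)
+\int_\Gamma\beta\,(\Tr u)\,\overline{\Tr v}.\label{eb}
\end{align}
The form $\gota=\gota_C+\gotb$ is closed and sectorial.
Let $A$ be the associated operator and $S$ the semigroup generated by $-A$.
We shall see that $S$ has a continuous kernel $K$.
We denote by $P$ the kernel for $\gotb=0$ and call it the {\bf Neumann kernel}.
Given $t>0$ and $x,y\in\Omega$, we write throughout
\[
\ell=(t+|x-y|^2)^{1/2},\qquad r=\frac t\ell,\qquad N=\frac\ell r=1+\frac{|x-y|^2}t .
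\]
Thus $r$ is the distance over which a Gaussian changes by a bounded factor.

Our first main theorem assumes that
\begin{equation}\label{eS}
p=\infty,\qquad q\ge d-1,\qquad\mbox{and}\quad m=\infty\ \mbox{ if }d\ge3 .
\end{equation}
This includes bounded coefficients.

\begin{thm}\label{t1}
Suppose that \eqref{eS} holds. Then there exist $\kappa\in(0,1)$ and $c,\omega>0$ such that
\[
|K_t(x,y)|\le c\,e^{\omega t}\,P_t(x,y)
\]
and
\[
|K_t(x,y)-K_t(x',y')|\le c\,\Big(\frac{|x-x'|+|y-y'|}r\Big)^\kappa e^{\omega t}\,P_t(x,y)
\]
for all $t>0$ and $x,x',y,y'\in\Omega$ with $|x-x'|+|y-y'|\le r$.
If $a$, $b$, $a_0$ and $\beta$ are real, then in addition $K_t(x,y)\ge c^{-1}e^{-\omega t}P_t(x,y)$.
\end{thm}

Inserting the Gaussian bounds for $P$ gives back Theorems~1.1 and~1.2 of \cite{EW}, the latter without self-adjointness.
Indeed, $1/r=N/\ell$, powers of $N$ are absorbed by the Gaussian, and for increments larger than $r$ the first estimate suffices.

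Theorem~\ref{t1} follows from a quantitative result which is valid for all exponents \eqref{eexp}. Set
\[
E=(\|a\|_p+\|b\|_p)\,\ell^{1-\frac1p}\,r^{-\frac{d-1}p}
+\|a_0\|_q\,\ell^{1-\frac1q}\,r^{1-\frac{d-1}q}
+\|\beta\|_m\,\ell^{1-\frac1m}\,r^{-\frac{d-2}m}.
\]

\begin{thm}\label{t2}
There exist $\kappa\in(0,1)$ and $c>0$, depending only on $\Omega$, $\mu$, $M$, $p$, $q$ and $m$, such that the following holds for all $t\in(0,1]$ and $x,y\in\Omega$.
\begin{enumerate}
\item $|K_t(x,y)-P_t(x,y)|\le(e^{cE}-1)\,P_t(x,y)$.
\item If $x',y'\in\Omega$ and $|x-x'|+|y-y'|\le r$, then
\[
|K_t(x,y)-K_t(x',y')|\le c\,\Big(\frac{|x-x'|+|y-y'|}r\Big)^\kappa e^{cE}\,P_t(x,y).
\]
\item If $a$, $b$, $a_0$ and $\beta$ are real, then $K_t(x,y)\ge e^{-cE}P_t(x,y)$.
\end{enumerate}
\end{thm}

For the proof we differentiate $\log K_t(x,y)$ with respect to a coupling constant.
As in \cite{Zha} and \cite{BDS}, this leads to an integral of the coefficients along the diffusion bridge from $x$ to $y$.
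In place of a formula for the bridge we show that, on average, it visits each ball of radius $r$ only a bounded number of times when observed in time steps of order $r^2$.
This is deduced from ordinary Gaussian bounds by changing the duration of a single step.

If $C$ is symmetric, then more can be said.
Let $\mathcal D$ be the set of all real Lipschitz functions $\psi$ on $\Omega$ with $C\nabla\psi\cdot\nabla\psi\le1$ a.e., and let $d_C(x,y)=\sup_{\psi\in\mathcal D}(\psi(x)-\psi(y))$.

\begin{thm}\label{t3}
Suppose that \eqref{eS} holds and that $C$ is symmetric.
\begin{enumerate}
\item In both upper bounds of Theorem~\ref{t1} one may replace $P_t(x,y)$ by
\[
t^{-d/2}\,\Big(1+\frac{d_C(x,y)^2}t\Big)^{\frac{d-1}2}\,e^{-\frac{d_C(x,y)^2}{4t}} .
\]
\item If $a=b$, then
$\displaystyle\lim_{t\downarrow0}\,\sup_{x,y\in\Omega}\Big|\frac{K_t(x,y)}{P_t(x,y)}-1\Big|=0$.
\end{enumerate}
\end{thm}

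The expression in (a) is the one found by Sikora \cite{Sik} for self-adjoint operators.
Statement~(b) applies in particular to the Robin Laplacian with any bounded complex $\beta$.

For fixed $x\ne y$ the three terms in $E$ are of order $t^{-\theta}$, where $\theta$ equals
\begin{equation}\label{etheta}
\frac{d-1}p,\qquad\frac{d-1}q-1,\qquad\frac{d-2}m ,
\end{equation}
respectively. Condition \eqref{eS} says that none of these numbers is positive.
The last main theorem shows that each of them is optimal.
In particular, \eqref{eS} cannot be weakened in Theorems~\ref{t1} and~\ref{t3}(b).
Write $Q_t=\sup_{x,y\in\Omega}\log(K_t(x,y)/P_t(x,y))$.

\begin{thm}\label{t4}
Let $\Omega=(0,1)\times D$, where $D$ is an open half of the unit ball in $\Ri^{d-1}$.
Select one of $a$, $a_0$ and $\beta$, and let the other coefficients in \eqref{eb} vanish.
Suppose that the corresponding number $\theta$ in \eqref{etheta} is positive.
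\begin{enumerate}
\item There exist $C$ and $c>0$ such that for each $t\in(0,\frac18]$ there is a real choice of the selected coefficient, with norm at most $c$, for which $Q_t\ge c^{-1}t^{-\theta}-c$.
\item For each $\theta'<\theta$ there exist a diagonal H\"older continuous $C$ and a real choice of the selected coefficient for which $\limsup_{t\downarrow0}t^{\theta'}Q_t=\infty$.
\end{enumerate}
\end{thm}

Optimality here refers to the class of all $C$. We do not determine the best exponents for an individual operator such as the Laplacian.

Section~\ref{S2} contains notation and two lemmas on the form $\gotb$.
In Section~\ref{S3} we extend the ordinary Gaussian bounds to the range \eqref{eexp}, and in Section~\ref{S4} we study the bridge.
Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{S5}, Theorem~\ref{t3} in Section~\ref{S6} and Theorem~\ref{t4} in Section~\ref{S7}.

\section{Preliminaries}\label{S2}

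The letter $c$ denotes a constant in $[1,\infty)$ which may change from line to line.
It depends only on $\Omega$, $\mu$, $M$, the exponents, and the parameters fixed in the statement at hand.
Write $\Omega(z,\rho)=\Omega\cap B(z,\rho)$.
If $z\in\overline\Omega$ and $\rho\le1$, then $|\Omega(z,\rho)|\ge c^{-1}\rho^d$, and $\Gamma\cap B(z,\rho)$ has surface measure at most $c\rho^{d-1}$.
Set
\[
G^\gamma_t(x,y)=t^{-d/2}e^{-\gamma|x-y|^2/t},\qquad
\alpha=\min\Big(1-\frac dp,\;2-\frac dq,\;1-\frac{d-1}m\Big)\in(0,1],
\]
and for $u\in W^{1,2}(\Omega)$ define the seminorms
\[
\Phi(u,z,\rho)=\rho^{1-d/2}\|\nabla u\|_{L_2(\Omega(z,\rho))},\qquad
[u]_{z,\rho}=\|u\|_{L_\infty(\Omega(z,\rho))}+\Phi(u,z,\rho).
\]

Let $V(z,R)$ be the space of all $v\in W^{1,2}(\Omega)$ which vanish a.e.\ outside $B(z,R)$.
De Giorgi's theorem holds up to the boundary by flattening and even reflection (cf.\ \cite{ERe} Lemma~5.1).
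So there is a $\kappa\in(0,1)$, depending only on $\Omega$, $\mu$ and $M$, such that
\begin{equation}\label{eDG}
\Phi(w,z,\rho)\le c\,(\rho/R)^\kappa\,\Phi(w,z,R)
\end{equation}
whenever $z\in\Omega$, $0<\rho\le R\le1$ and $w\in W^{1,2}(\Omega)$ satisfies $\gota_C(w,v)=0$ for all $v\in V(z,R)$.
The same is true for the transpose of $C$.
We decrease $\kappa$ if necessary so that $\kappa<\alpha$. This is the exponent in our theorems.

A {\bf lower-order form} is a form of type \eqref{eb} with exponents as in \eqref{eexp}.
We call it {\bf real} if its coefficients are real. For $\rho,n>0$ put
\[
e_\gotb(\rho,n)=(\|a\|_p+\|b\|_p)\,\rho^{1-\frac dp}\,n^{1-\frac1p}
+\|a_0\|_q\,\rho^{2-\frac dq}\,n^{1-\frac1q}
+\|\beta\|_m\,\rho^{1-\frac{d-1}m}\,n^{1-\frac1m}.
\]
This function increases in both variables, and $E=e_\gotb(r,N)$.

\begin{lemma}\label{lW}
For each $\rho\in(0,1]$ there is a function $W_\rho\ge0$ on $\Omega$ such that
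\[
|\gotb(u,v)|\le c\int_\Omega W_\rho(z)\,[u]_{z,\rho}\,[v]_{z,\rho}\,dz
\]
for all $u,v\in W^{1,2}(\Omega)\cap C(\overline\Omega)$, and
$\int_\Omega W_\rho\,g\le c\,\rho^{-2}e_\gotb(\rho,n)$ whenever $0\le g\le\rho^{-d}$ and $\int_\Omega g\le n$.
\end{lemma}
\begin{proof}
Take
\[
W_\rho(z)=\rho^{-1-d/2}\big\||a|+|b|\big\|_{L_2(\Omega(z,\rho))}
+\rho^{-d}\|a_0\|_{L_1(\Omega(z,\rho))}+\rho^{-d}\|\beta\|_{L_1(\Gamma\cap B(z,\rho))}.
\]
By Fubini's theorem every positive measure $\nu$ on $\overline\Omega$ satisfies
$\nu(\overline\Omega)\le c\rho^{-d}\int_\Omega\nu(B(z,\rho))\,dz$.
Applied to the moduli of the integrands in \eqref{eb}, this gives the first bound.
By H\"older's inequality and Fubini's theorem, the three terms of $W_\rho$ have norms in $L_p$, $L_q$ and $L_m$ at most
$c\rho^{-1}(\|a\|_p+\|b\|_p)$, $c\|a_0\|_q$ and $c\rho^{-1+1/m}\|\beta\|_m$.
The second bound follows, since $\|g\|_{k'}\le\rho^{-d/k}n^{1-1/k}$ for all $k\in[1,\infty]$.
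\end{proof}

Next we dominate $S$ by a semigroup with real coefficients, following Ouhabaz \cite{Ouh}.
Let $\tilde\gotb$ be the real lower-order form with coefficients
\[
\RRe a,\qquad\RRe b,\qquad\RRe a_0-\frac{|\IIm(a-b)|^2}{4\mu},\qquad\RRe\beta .
\]
Its exponents are $p$, $\min(q,p/2)$ and $m$, which leaves $\alpha$ unchanged.
Let $\widetilde S$ be the semigroup associated with $\tilde\gota=\gota_C+\tilde\gotb$.

\begin{lemma}\label{ldom}
The semigroup $\widetilde S$ is positive, and $|S_tg|\le\widetilde S_t|g|$ for all $t>0$ and $g\in L_2(\Omega)$.
\end{lemma}
\begin{proof}
The form $\tilde\gota$ is real and $\tilde\gota(u^+,u^-)=0$ for real $u$, so $\widetilde S$ is positive by \cite{Ouh} Theorem~2.6.
The two forms have the same domain.
By \cite{Ouh} Proposition~2.20 and Theorem~2.21, domination is then equivalent to the inequality
$\tilde\gota(|u|,|v|)\le\RRe\gota(u,v)$ for all $u,v\in W^{1,2}(\Omega)$ with $u\overline v\ge0$.
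For such $u$ and $v$ the boundary terms agree, and the other integrands vanish a.e.\ on $\{u\overline v=0\}$.
On $\{u\overline v>0\}$ the fields $\IIm(u^{-1}\nabla u)$ and $\IIm(v^{-1}\nabla v)$ coincide, because $\nabla(u\overline v)$ is real. Call this field $\vartheta$. Then
\[
\RRe\gota(u,v)-\tilde\gota(|u|,|v|)
=\int_{\{u\overline v>0\}}|u|\,|v|\Big(C\vartheta\cdot\vartheta-\IIm(a-b)\cdot\vartheta+\frac{|\IIm(a-b)|^2}{4\mu}\Big)\ge0 .\qedhere
\]
\end{proof}

\section{Gaussian kernel bounds}\label{S3}

In this section we prove ordinary Gaussian bounds for all exponents \eqref{eexp}, including a local bound for the gradient.
The method is a variant of the Morrey space technique of \cite{Aus}, \cite{ERe} and \cite{EW}.

\begin{prop}\label{pG}
The semigroup $S$ has a kernel $K$ which is continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$.
There is a $\gamma>0$ such that
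\begin{align}
[K_t(\cdot,y)]_{x,\rho}&\le c\,G_t^\gamma(x,y),\label{eG1}\\
|K_t(x,y)-K_t(x',y)|&\le c\,\big(t^{-1/2}|x-x'|\big)^\kappa\,G_t^\gamma(x,y)\label{eG2}
\end{align}
for all $t\in(0,1]$, $\rho\in(0,t^{1/2}]$ and $x,x',y\in\Omega$ with $|x-x'|\le t^{1/2}$.
The same bounds hold in the second variable.
\end{prop}

We first move the boundary term into the interior, an idea used in \cite{Dan2}.
Put $\sigma=(\kappa+\alpha)/2$ and $k=d/(1-\sigma)\in(d,p)$.
Since $\sigma<\alpha$, the Sobolev and trace theorems show that $w\mapsto\int_\Omega a_0w+\int_\Gamma\beta\Tr w$ is bounded on $W^{1,k'}(\Omega)$.
By the Hahn--Banach theorem it equals $\int_\Omega(fw+F\cdot\nabla w)$, where $\|f\|_k+\|F\|_k\le c$.
If $u,v\in W^{1,2}(\Omega)$, then $u\overline v\in W^{1,k'}(\Omega)$.
Hence $\gotb$ does not change if $(a,b,a_0,\beta)$ is replaced by $(a+F,b+F,f,0)$.
Until the end of the proof of Proposition~\ref{pG} we therefore assume that $\beta=0$ and that $a$, $b$ and $a_0$ have $L_k$-norm at most~$c$.
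We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eGN}
\|g\,v\|_2\le c\,\|g\|_k\,\|v\|_{W^{1,2}}^{1-\sigma}\,\|v\|_2^\sigma ,
\end{equation}
which also shows that $\gota$ is closed and sectorial.

\begin{lemma}\label{lell}
There exist $R_0,\eta\in(0,1)$ with the following property.
If $u\in D(A)$ and $u,Au\in L_\infty(\Omega)$, then $u$ is continuous and
\[
\Phi(u,z,\rho)+\osc_{\Omega(z,\eta\rho)}u
\le c\Big(\frac\rho R\Big)^\kappa\Big(\Phi(u,z,2R)+R^\sigma\|u\|_{L_\infty(\Omega(z,2R))}+R^2\|Au\|_{L_\infty(\Omega(z,2R))}\Big)
\]
for all $z\in\Omega$ and $0<\rho\le R\le R_0$.
\end{lemma}
\begin{proof}
If $v\in V(z,R)$, then \eqref{eGN} with $g=\one_{B(z,R)}$ gives $\|v\|_2\le cR\|v\|_{W^{1,2}}$.
For small $R_0$ it follows that $\|v\|_2\le cR\|\nabla v\|_2$ and $\|gv\|_2\le cR^\sigma\|g\|_k\|\nabla v\|_2$.

Let $R_j=2^{-j}R$, $\Phi_j=\Phi(u,z,R_j)$ and
$H=R^\sigma\|u\|_{L_\infty(\Omega(z,R))}+R^2\|Au\|_{L_\infty(\Omega(z,R))}$.
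By the Lax--Milgram theorem there is a $v_j\in V(z,R_j)$ with $\gota_C(v_j,v)=\gota_C(u,v)$ for all $v\in V(z,R_j)$.
Then $\mu\|\nabla v_j\|_2^2\le|(Au,v_j)|+|\gotb(u,v_j)|$.
The $L_2$-norms of $b$ and $a_0$ on $\Omega(z,R_j)$ are at most $cR_j^{d/2-1+\sigma}$, so
\[
\Phi(v_j,z,R_j)\le c\,2^{-j\sigma}(R^\sigma\Phi_j+H).
\]
Write $u=(u-v_0)+\sum_{j=1}^n(v_{j-1}-v_j)+v_n$.
Apply \eqref{eDG} to $u-v_0$ with radius $R$ and to $v_{j-1}-v_j$ with radius $R_j$.
Since $\kappa<\sigma$, we obtain
\[
2^{n\kappa}\Phi_n\le c\,\Phi_0+c\sum_{j=0}^n2^{j\kappa}\Phi(v_j,z,R_j)
\le c\,(\Phi_0+H)+c\,R^\sigma\max_{j\le n}2^{j\kappa}\Phi_j .
\]
For small $R_0$ the last term can be absorbed.
Hence $\Phi(u,z,\rho)\le c(\rho/R)^\kappa(\Phi_0+H)$ for all $\rho\le R$.
Now use this estimate at every centre in $\Omega(z,R)$.
Morrey's Dirichlet growth lemma, which holds up to a Lipschitz boundary, gives the continuity and the bound for the oscillation.
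\end{proof}

\begin{proof}[Proof of Proposition~\ref{pG}]
We use the Davies perturbation.
Let $\lambda\ge1$ and let $\psi\colon\Ri^d\to\Ri$ have Lipschitz constant at most $\lambda$. By \eqref{eGN},
\[
|\gota(e^{-\psi}u,e^\psi u)-\gota_C(u,u)|\le\tfrac\mu2\|\nabla u\|_2^2+c\lambda^2\|u\|_2^2 .
\]
After adding a multiple of $\lambda^2$ the perturbed form is therefore sectorial with a uniform angle. So for all $t>0$ and $g\in L_2(\Omega)$
\begin{equation}\label{eL2}
\|e^\psi S_tg\|_2+t^{1/2}\|e^\psi\nabla S_tg\|_2+t\|e^\psi AS_tg\|_2\le c\,e^{c\lambda^2t}\|e^\psi g\|_2 .
\end{equation}

Let $\Lambda=\sup_{t\le\lambda^{-2}}t^{d/4}\|e^\psi S_te^{-\psi}\|_{2\to\infty}$.
Suppose first that the coefficients are bounded. Then $\Lambda<\infty$ by \cite{EW} Theorem~1.1.
Let $t\le\lambda^{-2}$, $\|e^\psi g\|_2=1$ and $u=S_tg$.
Since $Au=S_{t/2}AS_{t/2}g$, we have $\|e^\psi u\|_\infty+t\|e^\psi Au\|_\infty\le c\Lambda t^{-d/4}$.
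Apply Lemma~\ref{lell} with $\rho=R=\varepsilon t^{1/2}$, where $\varepsilon\le R_0$.
Bound $|u(z)|$ by the oscillation of $u$ plus the mean of $|u|$ on $\Omega(z,\eta R)$.
As $|\psi-\psi(z)|\le2$ on $B(z,2R)$, we get $\Lambda\le c\varepsilon^{-d/2}+c\varepsilon^\sigma\Lambda$.
A small $\varepsilon$ gives $\Lambda\le c$.
For unbounded coefficients we truncate. The truncations converge in $L_k$, so the forms converge in norm and the semigroups converge strongly. Thus $\Lambda\le c$ in all cases, and with \eqref{eL2}
\begin{equation}\label{eLinf}
\|e^\psi S_te^{-\psi}\|_{2\to\infty}\le c\,t^{-d/4}e^{c\lambda^2t}\qquad(t>0).
\end{equation}

The adjoint form is of the same type.
By Lemma~\ref{lell}, both $S_t$ and $S_t^*$ map $L_2(\Omega)$ boundedly into $C^\kappa(\overline\Omega)$.
Hence $S$ has a jointly continuous kernel.
Fix $t\le1$ and $x,y\in\Omega$, and take $\psi=\lambda|\cdot-y|$.
Then \eqref{eLinf} for $S^*$ and $-\psi$ gives $\|e^\psi K_{t/3}(\cdot,y)\|_2\le ct^{-d/4}e^{c\lambda^2t}$.
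So $u=K_t(\cdot,y)=S_{t/3}S_{t/3}K_{t/3}(\cdot,y)$ satisfies
\[
\|e^\psi u\|_\infty+t\|e^\psi Au\|_\infty+t^{\frac12-\frac d4}\|e^\psi\nabla u\|_2\le c\,t^{-d/2}e^{c\lambda^2t}.
\]
Choose $\lambda=t^{-1/2}+\delta|x-y|/t$ with a small constant $\delta>0$.
Then $t^{-d/2}e^{c\lambda^2t-\psi}\le cG_t^\gamma(x,y)$ on $B(x,2t^{1/2})$ for some $\gamma>0$.
This proves \eqref{eG1} if $\rho\ge R_0t^{1/2}$ and \eqref{eG2} if $|x-x'|\ge\eta R_0t^{1/2}$.
In the other cases apply Lemma~\ref{lell} with $R=R_0t^{1/2}$.
The bounds in the second variable follow by duality.
\end{proof}

We return to the original coefficients.

\begin{lemma}\label{lDuh}
One has $|K_t(x,y)-P_t(x,y)|\le c\,t^{(\alpha-d)/2}$ for all $t\le1$.
Moreover, let $\gotc$ be a lower-order form and let $K^\zeta$ be the kernel for $\gota+\zeta\gotc$.
Then for all $t\le1$ the function $\zeta\mapsto K^\zeta_t(x,y)$ is entire and
\begin{equation}\label{eder}
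\frac d{d\zeta}K^\zeta_t(x,y)=-\int_0^t\gotc\big(K_s^\zeta(\cdot,y),\overline{K^\zeta_{t-s}(x,\cdot)}\big)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
The derivative of $s\mapsto\int_\Omega K_s(z,y)\,dz$ is $-\gotb(K_s(\cdot,y),\one)$.
By Lemma~\ref{lW} with $\rho=s^{1/2}$ and \eqref{eG1}, it is bounded by $cs^{\alpha/2-1}$.
So the integral converges uniformly in $y$ as $s\downarrow0$, and the limit is $1$ by strong continuity on $L_2(\Omega)$.
With \eqref{eG1} and duality, $K_s$ is an approximate identity on $C(\overline\Omega)$ in either variable.

Let $K'$ be the kernel for $\gota_C+\gotb'$, where $\gotb'$ is another lower-order form.
The function $s\mapsto\int_\Omega K'_{t-s}(x,z)K_s(z,y)\,dz$ has limits $K'_t(x,y)$ at $0$ and $K_t(x,y)$ at $t$. Differentiation gives
\begin{equation}\label{eDuh}
K_t(x,y)-K'_t(x,y)=-\int_0^t(\gotb-\gotb')\big(K_s(\cdot,y),\overline{K'_{t-s}(x,\cdot)}\big)\,ds .
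\end{equation}
Use Lemma~\ref{lW} and \eqref{eG1} with $\rho^2=\min(s,t-s)$.
They bound the integrand by the integrable function $ct^{-d/2}\rho^{-2}e_{\gotb-\gotb'}(\rho,1)$.
The choice $\gotb'=0$ proves the first statement.

The same bound shows that $\zeta\mapsto K^\zeta_s(x,\cdot)$ is continuous in the supremum norm.
This map is locally bounded in $W^{1,2}(\Omega)$, and hence weakly continuous there.
Apply \eqref{eDuh} to $K^\zeta$ and $K^{\zeta'}$, divide by $\zeta-\zeta'$ and let $\zeta'\to\zeta$.
Dominated convergence gives \eqref{eder}.
\end{proof}

\begin{prop}\label{plow}
If $\gotb$ is real, then there is a $\gamma'>0$ such that
\begin{equation}\label{etwo}
c^{-1}e^{-ct}\,G_t^{\gamma'}\le K_t\le c\,e^{ct}\,G_t^\gamma\qquad(t>0).
\end{equation}
\end{prop}
\begin{proof}
The upper bound extends from $t\le1$ to all $t$ by the semigroup property, since $\Omega$ is bounded.
Both $K$ and $P$ are non-negative by Lemma~\ref{ldom}.
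Since $\int_\Omega P_{t/2}(z,y)\,dz=1$, the upper bound provides a $z\in\Omega(y,ct^{1/2})$ with $P_{t/2}(z,y)\ge c^{-1}t^{-d/2}$ if $t\le1$.
Near $\Gamma$, a volume preserving flattening and an even reflection turn $(s,z)\mapsto P_s(z,y)$ into a weak solution of a uniformly parabolic equation in divergence form.
For small $t$ the parabolic Harnack inequality \cite{AS} therefore gives $P_t(x,y)\ge c^{-1}t^{-d/2}$ whenever $|x-y|\le t^{1/2}$.
By Lemma~\ref{lDuh} the same holds for $K$ if $t$ is small enough.
The chaining argument in \cite{EW} Section~4 now gives the lower bound. It uses only this estimate, positivity, the volume bound and the chain condition of \cite{EW} Proposition~A.1.
\end{proof}

Like $c$, the constants $\gamma$ and $\gamma'$ depend on the coefficients only through $\mu$, $M$ and the exponents.

\section{Bridge estimates}\label{S4}

Throughout this section $\gotb$ is real.
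Fix $L\in\Ni$ with $L\ge3\gamma'/\gamma$. By \eqref{etwo},
\begin{equation}\label{eabs}
G_h^{\gamma/3}\le c\,K_{h'}\qquad\mbox{if }h\le1\mbox{ and }Lh\le h'\le(L+2)h .
\end{equation}
We read $K_0$ as the kernel of the identity. The first lemma is a forward Harnack inequality.

\begin{lemma}\label{lfor}
Let $0<\rho^2\le h\le\min(s,1)$ and $s+Lh\le s'\le s+(L+1)h$. Then
\[
[K_s(\cdot,y)]_{z,\rho}\le c\,e^{\frac{\gamma|z-z'|^2}{2h}}\,K_{s'}(z',y)
\]
for all $y,z,z'\in\Omega$. The same holds in the second variable.
\end{lemma}
\begin{proof}
By the semigroup property and \eqref{eG1}, the left hand side is at most
$c\int_\Omega G_h^\gamma(z,w)K_{s-h}(w,y)\,dw$.
Now use $|z-w|^2\ge\frac13|z'-w|^2-\frac12|z-z'|^2$ and \eqref{eabs} with $h'=s'-s+h$.
\end{proof}

The next two lemmas compare $K(x,y)$ at different times.
They are integrated analogues of the bounds for $\partial_t\log K_t$ of Hamilton \cite{Ham} and Li--Yau \cite{LY}; for such bounds on Dirichlet spaces see \cite{Pre}.
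We derive them directly from \eqref{etwo}.
The argument resembles the reparametrisation proof of Lipschitz regularity for autonomous variational problems \cite{AAB}.

Let $x,y\in\Omega$, $s>0$, $n\in\Ni$ and $h=s/n$.
The {\bf bridge} of duration $s$ with $n$ steps is the probability measure
\[
K_s(x,y)^{-1}\prod_{i=1}^nK_h(z_{i-1},z_i)\,dz_1\cdots dz_{n-1}
\]
on $\Omega^{n-1}$, where $z_0=x$ and $z_n=y$. We write $\Ei$ for its expectation.
If $F\ge0$ and $F\,K_h\le B\,K_{h'}$ on $\Omega\times\Omega$, then the semigroup property gives
\begin{equation}\label{erep}
K_s(x,y)\;\Ei F(z_{i-1},z_i)\le B\,K_{s-h+h'}(x,y)\qquad(1\le i\le n).
\end{equation}

\begin{lemma}\label{lback}
Let $\tau>0$. Then $K_s(x,y)\le c\,K_t(x,y)$ for all $t\le1$, $x,y\in\Omega$ and $s\in[t,t+\tau r^2]$.
\end{lemma}
\begin{proof}
Let $s\in[t,1+\tau]$ and consider the bridge of duration $s$ with $n=\lceil1+|x-y|^2/s\rceil$ steps.
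Then $h\ge\frac12s^2/(s+|x-y|^2)\ge\frac12r^2$.
By \eqref{etwo} and the convolution formula for Gaussians on $\Ri^d$,
\[
\Ei\exp\Big(\frac\gamma{2h}\sum_{i=1}^n|z_i-z_{i-1}|^2\Big)\le\frac{c^n\,s^{-d/2}}{K_s(x,y)}\le c^n .
\]
By Jensen's inequality there are a constant $c_1$ and an index $i$ with $\Ei|z_i-z_{i-1}|^2\le c_1h$.
Let $F$ be the indicator function of $\{(z,w):|z-w|^2\le2c_1h\}$. Then $\Ei F(z_{i-1},z_i)\ge\frac12$.
Moreover, $FK_h\le cK_{h'}$ for all $h'\in[h/2,h]$ by \eqref{etwo}.
So \eqref{erep} gives $K_s(x,y)\le cK_{s'}(x,y)$ for all $s'\in[s-r^2/4,s]$.
Apply this at most $\lceil4\tau\rceil$ times.
\end{proof}

\begin{lemma}\label{ldec}
For all $t\le1$, $x,y\in\Omega$ and $s\in[r^2/3,t]$ one has
\[
K_s(x,y)\le c\,e^{-\frac{t-s}{c\,r^2}}\,K_t(x,y).
\]
\end{lemma}
\begin{proof}
Let $s\le1$, $n\in\Ni$ and $h=s/n$. Put $F(z,w)=h^{-1/2}|z-w|$.
Then $FK_h\le cG_h^{\gamma/3}\le c_2K_{(L+1)h}$ for a constant $c_2\ge1$.
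By the triangle inequality there is an $i$ with $\Ei|z_i-z_{i-1}|\ge|x-y|/n$. Hence \eqref{erep} gives
\begin{equation}\label{egrow}
\frac{|x-y|}{\sqrt{ns}}\,K_s(x,y)\le c_2\,K_{s+Ls/n}(x,y).
\end{equation}
Put $\delta=(ec_2)^{-2}$.
If $\delta|x-y|^2<t$, then $t/r^2=N\le1+1/\delta$ and the lemma follows from \eqref{etwo}.

Suppose that $\delta|x-y|^2\ge t$.
For $s\le t$ choose $n=\lfloor\delta|x-y|^2/s\rfloor\ge1$ and set $s^+=s+Ls/n$.
Then $K_{s^+}(x,y)\ge eK_s(x,y)$ by \eqref{egrow}, and
\[
\frac{L\,s^2}{\delta|x-y|^2}\le s^+-s\le\frac{2L\,t^2}{\delta|x-y|^2}\le\tau r^2,
\]
where $\tau=4L/\delta$.
Iterate the map $s\mapsto s^+$ until it first reaches $[t,t+\tau r^2]$.
This takes finitely many steps, and at least $(t-s)/(\tau r^2)$ of them. Then apply Lemma~\ref{lback}.
\end{proof}

Finally we count the visits of the bridge to a small ball.
We do this by cutting out the loop between the first visit and a later one.

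\begin{lemma}\label{lvis}
Let $T\ge1$. If $h\le1$, $n\ge2$, $nh\le T$, $x,y,z\in\Omega$ and $U=\Omega(z,h^{1/2})$, then
\[
\sum_{j=1}^{n-1}\int_UK_{jh}(x,w)\,K_{(n-j)h}(w,y)\,dw\le c\sum_{j=1}^nK_{jh}(x,y).
\]
\end{lemma}
\begin{proof}
For $w\in U$ let $f_i(w)$ be the integral of $\prod_{l=1}^iK_h(z_{l-1},z_l)$ over $z_1,\ldots,z_{i-1}\in\Omega\setminus U$, where $z_0=x$ and $z_i=w$.
Split according to the first index $i\ge1$ with $z_i\in U$. This gives
\begin{align}
K_{jh}(x,w)&=f_j(w)+\sum_{i=1}^{j-1}\int_Uf_i(w')\,K_{(j-i)h}(w',w)\,dw'\qquad(w\in U),\label{ef1}\\
K_{jh}(x,y)&\ge\sum_{i=1}^{j-1}\int_Uf_i(w')\,K_{(j-i)h}(w',y)\,dw'.\label{ef2}
\end{align}
Insert \eqref{ef1} in the sum to be estimated.
By \eqref{ef2} the terms $f_j(w)$ contribute at most $K_{nh}(x,y)$.
Next fix $k=j-i\in\{1,\ldots,n-2\}$.
By \eqref{etwo} we have $K_{kh}\le cK_h$ on $U\times U$.
So the terms with this $k$ contribute at most
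\[
c\sum_{i=1}^{n-k-1}\int_Uf_i(w')\,K_{(n-k+1-i)h}(w',y)\,dw'\le c\,K_{(n-k+1)h}(x,y),
\]
again by \eqref{ef2}. Now sum over $k$.
\end{proof}

\section{Comparison with the Neumann kernel}\label{S5}

The main step is a bound for the integral in \eqref{eder} in terms of the kernel itself.

\begin{prop}\label{pkey}
Suppose that $\gotb$ is real. Let $\gotc$ be a lower-order form, possibly with other exponents. Then
\[
\int_0^t\big|\gotc\big(K_s(\cdot,y),K_{t-s}(x,\cdot)\big)\big|\,ds\le c\,e_\gotc(r,N)\,K_t(x,y)
\]
for all $t\le1$ and $x,y\in\Omega$. The constant depends on $\gotc$ only through its exponents.
\end{prop}
\begin{proof}
Let $n=\lceil2N\rceil\ge2$, $h=t/n\in[r^2/3,r^2/2]$ and $\rho=h^{1/2}$.
Let the functions $W$ be as in Lemma~\ref{lW} for $\gotc$.

First let $s\le h$. Lemma~\ref{lfor} with $z'=y$ and Lemma~\ref{lback} give
\[
[K_{t-s}(x,\cdot)]_{z,\sqrt s}\le c\,e^{\frac{\gamma|z-y|^2}{2h}}K_{t+Lh}(x,y)\le c\,e^{\frac{\gamma|z-y|^2}{2s}}K_t(x,y).
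\]
By \eqref{eG1} and Lemma~\ref{lW} the integrand is therefore at most
\[
c\,K_t(x,y)\int_\Omega W_{\sqrt s}(z)\,G_s^{\gamma/2}(z,y)\,dz\le c\,s^{-1}e_\gotc(\sqrt s,1)\,K_t(x,y).
\]
So the interval $(0,h)$ contributes at most $c\,e_\gotc(\rho,1)K_t(x,y)$.
The interval $(t-h,t)$ is treated in the same way, with the variables interchanged.

The remaining part is at most $c\int_\Omega W_\rho\,g$, where
\[
g(z)=\int_h^{t-h}[K_s(\cdot,y)]_{z,\rho}\,[K_{t-s}(x,\cdot)]_{z,\rho}\,ds .
\]
Let $1\le i\le n-2$ and $s\in[ih,(i+1)h]$.
By Lemma~\ref{lfor} the integrand is at most $cK_{(n-i+L)h}(x,w)K_{(i+1+L)h}(w,y)$ for every $w\in\Omega(z,\rho)$.
Put $n'=n+2L+1$ and average over $w$. Then
\[
g(z)\le c\,h\,\rho^{-d}\int_{\Omega(z,\rho)}H,\qquad\mbox{where}\quad
H(w)=\sum_{j=1}^{n'-1}K_{jh}(x,w)\,K_{(n'-j)h}(w,y).
\]
The semigroup property and Lemma~\ref{lback} give
\[
\int_\Omega H=(n'-1)\,K_{n'h}(x,y)\le c\,N\,K_t(x,y).
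\]
Next use Lemma~\ref{lvis} with $T=2L+2$, followed by Lemma~\ref{ldec} for $j\le n$ and Lemma~\ref{lback} for $j>n$. This gives
\[
\int_{\Omega(z,\rho)}H\le c\sum_{j=1}^{n'}K_{jh}(x,y)\le c\,K_t(x,y).
\]
Hence $g\le ch\rho^{-d}K_t(x,y)$ and $\int_\Omega g\le chNK_t(x,y)$.
Since $h=\rho^2$, Lemma~\ref{lW} yields $\int_\Omega W_\rho\,g\le c\,e_\gotc(\rho,N)K_t(x,y)$.
The proposition follows because $\rho\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\gotb'$ and $\gotb''$ be real lower-order forms whose coefficients have norm at most $c$, and let $K'$ and $K''$ be their kernels.
Proposition~\ref{pkey} holds uniformly on the segment between these forms.
Divide \eqref{eder} by $K_t^\zeta(x,y)$ and integrate along the segment. Then
\begin{equation}\label{elog}
|\log K'_t(x,y)-\log K''_t(x,y)|\le c\,e_{\gotb'-\gotb''}(r,N).
\end{equation}
This proves (c).

Now let $\gotb$ be complex and let $\widetilde K$ be the kernel of $\widetilde S$.
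We pass from $0$ to $\tilde\gotb$ by two applications of \eqref{elog}.
First we add the real parts of the coefficients, which costs at most $cE$.
Then we add the potential $-|\IIm(a-b)|^2/(4\mu)\in L_{p/2}(\Omega)$.
This costs at most $c(\|a\|_p+\|b\|_p)^2r^{2-2d/p}N^{1-2/p}\le cE$, since $r\le1\le N$.
With Lemma~\ref{ldom} we obtain
\begin{equation}\label{edom}
|K_t(x,y)|\le\widetilde K_t(x,y)\le e^{cE}\,P_t(x,y).
\end{equation}
Let $K^\zeta$ be the kernel for $\gota_C+\zeta\gotb$ and put $f(\zeta)=K_t^\zeta(x,y)/P_t(x,y)$.
Then $f$ is entire and $f(0)=1$.
By \eqref{edom}, applied with $2M$ in place of $M$, we have $|f(\zeta)|\le e^{cE}$ if $|\zeta|\le2$.
The Borel--Carath\'eodory inequality gives $|f(1)-1|\le2(e^{cE}-1)\le e^{2cE}-1$, which is (a).

For (b) put $h=r^2\le t$. We may use the same $\gamma$ for $K$ and $\widetilde K$.
By the semigroup property, \eqref{eG2} and \eqref{eabs},
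\begin{align*}
|K_t(x,y)-K_t(x',y)|&\le c\Big(\frac{|x-x'|}r\Big)^\kappa\int_\Omega G_h^\gamma(x,z)\,\widetilde K_{t-h}(z,y)\,dz\\
&\le c\Big(\frac{|x-x'|}r\Big)^\kappa\,\widetilde K_{t+Lh}(x,y).
\end{align*}
Similarly $|K_t(x',y)-K_t(x',y')|\le c(|y-y'|/r)^\kappa\widetilde K_{t+Lh}(x',y)$, and
$\widetilde K_{t+Lh}(x',y)\le c\widetilde K_{t+2Lh}(x,y)$ by Lemma~\ref{lfor}.
Now (b) follows from Lemma~\ref{lback} for $\widetilde K$ and \eqref{edom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If \eqref{eS} holds, then $E\le c$ for all $t\le1$, and Theorem~\ref{t2} applies.
Let $t\ge1$. Proposition~\ref{pG} and the semigroup property bound $K_t$ and its H\"older seminorm by $ce^{ct}$.
By \eqref{etwo} the kernel $P_t$ lies between $c^{-1}e^{-ct}$ and $ce^{ct}$, and so does $K_t$ in the real case.
Since $r\le t^{1/2}$, the theorem follows.
\end{proof}

\section{Symmetric principal coefficients}\label{S6}

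In this section we prove Theorem~\ref{t3}, and we adopt its assumptions.
The geodesic distance in $\Omega$ is equivalent to the Euclidean distance (\cite{EW} Lemma~A.3), and hence so is $d_C$.
The set $\mathcal D$ is closed under maxima, minima and uniform limits.
So $d_C(\cdot,V)\in\mathcal D$ for every non-empty $V\subset\Omega$.
Let $S^\zeta$ be the semigroup for $\gota_C+\zeta\gotb$ and $K^\zeta$ its kernel.

Suppose for the moment that the coefficients of $\gotb$ are real and bounded, and that $a=b$.
Then $\gotb(u,v)$ depends only on $u\overline v$.
The trace theorem for $W^{1,1}(\Omega)$ gives $|\gotb(u,u)|\le c\|u\|_{W^{1,2}}\|u\|_2$. Therefore
\[
\RRe(\gota_C+\zeta\gotb)(e^{-\lambda\psi}u,e^{\lambda\psi}u)\ge-(\lambda^2+c\zeta+c\zeta^2)\|u\|_2^2
\]
for all $\psi\in\mathcal D$ and $\lambda,\zeta\ge0$.
Let $U,V\subset\Omega$ be open. The choices $\psi=d_C(\cdot,V)$ and $\lambda=d_C(U,V)/(2t)$ give
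\begin{equation}\label{eGaf}
|(S_t^\zeta g_1,g_2)|\le e^{-\frac{d_C(U,V)^2}{4t}}\,e^{c(\zeta+\zeta^2)t}\,\|g_1\|_2\,\|g_2\|_2
\end{equation}
for all $g_1\in L_2(V)$ and $g_2\in L_2(U)$.

Given $t\le1$ and $x,y\in\Omega$, we take $U=\Omega(x,\varepsilon r)$ and $V=\Omega(y,\varepsilon r)$ with a small $\varepsilon>0$.
Theorem~\ref{t1} and the inequality $r\,d_C(x,y)\le ct$ give
\begin{equation}\label{eUV}
P_t\ge\tfrac12P_t(x,y)\ \mbox{ on }U\times V
\qquad\mbox{and}\qquad d_C(U,V)^2\ge d_C(x,y)^2-ct .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t3}{\rm(a)}]
We use the wave equation, as in \cite{Sik}.
Let $A_C$ be the self-adjoint operator associated with $\gota_C$.
By \cite{CS} Theorem~3.4, the estimates \eqref{eGaf} with $\zeta=0$ imply that $(\cos(sA_C^{1/2})\one_V,\one_U)=0$ for all $s\in(0,d_C(U,V))$.
Since $S_t^0=\int_0^\infty(\pi t)^{-1/2}e^{-s^2/(4t)}\cos(sA_C^{1/2})\,ds$, it follows from \eqref{eUV}, with $\varepsilon$ fixed, that
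\[
P_t(x,y)\le c\,r^{-d}\int_{d_C(U,V)}^\infty t^{-1/2}e^{-\frac{s^2}{4t}}\,ds
\le c\,r^{-d}\,N^{-1/2}\,e^{-\frac{d_C(x,y)^2}{4t}} .
\]
As $r^{-d}=t^{-d/2}N^{d/2}$, this proves the statement for $t\le1$. For $t\ge1$ increase $\omega$.
\end{proof}

For (b) we need the lower bound in Varadhan's formula, uniformly up to the boundary. For measurable coefficients this formula goes back to Norris \cite{Nor}.

\begin{lemma}\label{lVar}
$\displaystyle\liminf_{t\downarrow0}\inf_{x,y\in\Omega}\big(4t\log P_t(x,y)+d_C(x,y)^2\big)\ge0$.
\end{lemma}
\begin{proof}
The form $\gota_C$ is a local conservative symmetric Dirichlet form on a finite measure space.
By \cite{HR} Theorem~1.1,
\[
\lim_{t\downarrow0}4t\log(S_t^0\one_{V'},\one_{U'})=-\Big(\sup_{\psi\in\mathcal D}\big(\inf_{U'}\psi-\sup_{V'}\psi\big)\Big)^2
\]
for all non-empty open $U',V'\subset\Omega$.
The right hand side is at least $-d_C(x,y)^2$ if $x\in U'$ and $y\in V'$.
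Cover $\Omega$ by finitely many open subsets of diameter at most $\delta<\frac14$.
If $U'\ni x$ and $V'\ni y$ belong to the cover, then the semigroup property and \eqref{etwo} give
$P_t(x,y)\ge c^{-1}e^{-c\delta/t}(S^0_{(1-2\delta)t}\one_{V'},\one_{U'})$ for $t\le1$.
So the lower limit is at least $-c\delta$. Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}{\rm(b)}]
We first show that
\begin{equation}\label{elimsup}
\limsup_{t\downarrow0}\sup_{x,y\in\Omega}\frac{K_t(x,y)}{P_t(x,y)}\le1
\end{equation}
if $\gotb$ is real.
By \eqref{elog} and \eqref{eS} we may approximate $a_0$ and $\beta$ in norm, and so assume that all coefficients are bounded.
We use convexity in the coupling constant, a familiar device for Schr\"odinger semigroups \cite{Sim}.
The function $F(\zeta)=(S_t^\zeta\one_V,\one_U)$ is entire.
Since $a=b$, Lemma~\ref{ldom} gives $|F(\zeta)|\le F(\RRe\zeta)$.
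By the three lines theorem $\log F$ is convex on $\Ri$.

Take $\zeta=\varepsilon/t$ and note that $r\ge t/c$.
For all small $t$, uniformly in $x$ and $y$, we have $\zeta\ge1$, and \eqref{eGaf}, \eqref{eUV} and Lemma~\ref{lVar} give
\[
\frac{F(\zeta)}{F(0)}\le c\,(\varepsilon r)^{-d}\,e^{\varepsilon^2/t}\,e^{c\zeta^2t}\le e^{c\varepsilon^2/t}.
\]
By convexity $F(1)/F(0)\le(F(\zeta)/F(0))^{1/\zeta}\le e^{c\varepsilon}$.
By Theorem~\ref{t1} the means of $K_t$ and $P_t$ over $U\times V$ differ from the values at $(x,y)$ by at most $c\varepsilon^\kappa P_t(x,y)$.
Hence $K_t(x,y)\le(1+c\varepsilon^\kappa)P_t(x,y)$ for small $t$, and \eqref{elimsup} follows.

Now let $\gotb$ be complex. Let $t_n\downarrow0$ and $x_n,y_n\in\Omega$, and put $f_n(\zeta)=K^\zeta_{t_n}(x_n,y_n)/P_{t_n}(x_n,y_n)$.
These entire functions are locally uniformly bounded by Theorem~\ref{t2}.
Lemma~\ref{ldom} and \eqref{elimsup} give $\limsup_n|f_n(\zeta)|\le1$ for every $\zeta\in\Ci$.
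Since $f_n(0)=1$, every locally uniform limit of a subsequence is the constant $1$.
By Montel's theorem $f_n(1)\to1$.
\end{proof}

\section{Optimality}\label{S7}

To prove Theorem~\ref{t4} we choose $C$ so that heat travels fastest along a line in the boundary, and we concentrate the coefficients near that line.
Write $x=(x_1,\tilde x)\in(0,1)\times D$ and $\varrho=|\tilde x|$.
Let $\widetilde\nabla$ be the gradient in $\tilde x$ and $\partial_\varrho=\varrho^{-1}\tilde x\cdot\widetilde\nabla$. We take
\[
a=(g_1,0,\ldots,0),\qquad b=0,\qquad a_0=-g_2,\qquad\beta=-g_3 ,
\]
where the $g_j\ge0$ are functions of $\varrho$. Only the selected one, denoted by $g$, is non-zero.
Let $\nu$ be $(d-1)/p$, $(d-1)/q$ or $(d-2)/m$, respectively.

Both examples use a logarithmic functional in the manner of Nash \cite{Nas}.
For $\lambda\ge1$ we shall choose a speed $v\in[2\lambda,4\lambda]$, a strictly positive radial Lipschitz function $\varphi$ on $\overline D$ with $\|\varphi\|_2=1$ and $\|\widetilde\nabla\varphi\|_2\le2\lambda$, and a number $\Lambda$ such that
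\begin{equation}\label{eLam}
\gota_C(e^{-\lambda x_1}u,e^{\lambda x_1}u)\ge-\Lambda\|u\|_2^2
\end{equation}
for all real $u\in W^{1,2}(\Omega)$. Write $\langle f\rangle=\int_Df\varphi^2$ and $t=1/(2v)$.
Fix $\chi\in C_c^\infty(0,\frac12)$ with $\chi\ge0$ and $\|\chi\|_2=1$. For $s\in[0,t]$ put
\[
\pi_s=\chi(x_1-vs)^2\varphi^2,\qquad u_s=S_s(e^{-\lambda x_1}\varphi),\qquad
I(s)=\int_\Omega\pi_s\log\frac{e^{\lambda x_1}u_s}\varphi .
\]
Then $\pi_s$ is a probability density and $I(0)=0$.
Jensen's inequality, the bound $K_t\le e^{Q_t}P_t$ and \eqref{eLam} give
\[
I(t)\le\log\big(\|\chi\|_\infty\|e^{\lambda x_1}u_t\|_2\big)\le c+Q_t+\Lambda t .
\]
By \eqref{etwo} the $u_s$ have a common positive lower bound.
So $w=\log u_s\in W^{1,2}(\Omega)$ and we may test the equation with $\pi_s/u_s$. This gives
\begin{equation}\label{eI}
I'(s)=\lambda v+\int_\Omega\pi_s\Big(C\nabla w\cdot\nabla w+(v-g_1)\,\partial_1w\Big)-\gota_C(w,\pi_s)+J_0,
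\end{equation}
where $J_0=\langle g_2\rangle+\int_{\partial D}g_3\varphi^2$.
In both examples we shall deduce that
\begin{equation}\label{eI2}
I'(s)\ge\Lambda-c+\lambda\langle g_1\rangle-\tfrac14\langle g_1^2\rangle+J_0 .
\end{equation}
The Gagliardo--Nirenberg inequality on $D$ gives $\langle g_1^2\rangle\le c\|g_1\|_p^2\lambda^{2(d-1)/p}$. So \eqref{eI2} implies
\begin{equation}\label{eQ}
Q_t\ge\tfrac18\langle g_1\rangle-c\,\|g_1\|_p^2\,t^{1-2(d-1)/p}+t\langle g_2\rangle+t\int_{\partial D}g_3\varphi^2-c .
\end{equation}
If $a$ is selected and its norm stays bounded, then the second term is $O(t^{1-2\theta})$. It will be of lower order, since $\theta<1$ in that case.

Put $\xi=(\chi'/\chi)(x_1-vs)$ on $\{\pi_s>0\}$.
For functions $f$ of $\tilde x$ we have $\int_\Omega\pi_s\,\xi f=0$ and $\int_\Omega\pi_s\,\xi^2f=\|\chi'\|_2^2\langle f\rangle$.

\begin{proof}[Proof of Theorem~\ref{t4}{\rm(a)}]
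Let $C$ be the identity plus a bounded antisymmetric matrix, given by
\[
\gota_C(u_1,u_2)=\int_\Omega\Big(\nabla u_1\cdot\overline{\nabla u_2}+\partial_\varrho u_1\,\overline{\partial_1u_2}-\partial_1u_1\,\overline{\partial_\varrho u_2}\Big).
\]
The left hand side of \eqref{eLam} equals $\int_\Omega(|\nabla u|^2+2\lambda u\,\partial_\varrho u-\lambda^2u^2)$, so we can take $\Lambda=2\lambda^2$.
Let $v=4\lambda$ and let $\varphi$ be the normalised multiple of $e^{-\lambda\varrho}$. Then \eqref{eI} reads
\[
I'(s)=4\lambda^2+\int_\Omega\pi_s\Big(|\nabla w|^2+2(\lambda-\xi)\,\partial_\varrho w+\big(2(\lambda-\xi)-g_1\big)\partial_1w\Big)+J_0 .
\]
The bracket is at least $-(\lambda-\xi)^2-(\lambda-\xi-g_1/2)^2$, which gives \eqref{eI2}.

Choose $g=t^{-\nu}\one_{\{\varrho\le t\}}$. Its norm in the relevant Lebesgue space is at most $c$.
Since $\varphi^2\ge c^{-1}t^{1-d}$ on $\{\varrho\le t\}$, we have $\langle g\rangle\ge c^{-1}t^{-\nu}$ and $\int_{\partial D}g\varphi^2\ge c^{-1}t^{-\nu-1}$.
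Now the statement follows from \eqref{eQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}{\rm(b)}]
Let $\eta\in(0,1)$, $k=2-\varrho^\eta$ and $C=\operatorname{diag}(k,1,\ldots,1)$.
Let $\Lambda=\Lambda(\lambda)$ be the largest Neumann eigenvalue of $\Delta+\lambda^2k$ on $D$ and $\varphi$ the positive normalised eigenfunction.
It is radial, being a multiple of the corresponding eigenfunction on the ball, and it depends smoothly on $\lambda$.
Then \eqref{eLam} holds and $0\le\Lambda=\lambda^2\langle k\rangle-\|\widetilde\nabla\varphi\|_2^2$.
Take $v=\Lambda'(\lambda)=2\lambda\langle k\rangle$.

Let $\dot\varphi=\partial_\lambda\varphi$ and $Y=\widetilde\nabla(\dot\varphi/\varphi)$.
Differentiating the eigenvalue equation gives $\divv(\varphi^2Y)=(v-2\lambda k)\varphi^2$, and $Y$ is tangential on $\partial D$.
Multiply by $\dot\varphi/\varphi$ and use $\int_D\varphi\dot\varphi=0$. Then
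\[
\langle|Y|^2\rangle=2\lambda\int_Dk\,\varphi\,\dot\varphi=\tfrac12\Lambda''(\lambda)-\langle k\rangle .
\]
Since $\Lambda'(\lambda)\le4\lambda$, there are arbitrarily large $\lambda$ with $\Lambda''(\lambda)\le5$. We consider only such $\lambda$.
Two integrations by parts give
$\int_\Omega\pi_s(v-2\lambda k)\,\partial_1w=2\int_\Omega\pi_s\,\xi\,Y\cdot\widetilde\nabla w$.
So \eqref{eI} becomes
\begin{align*}
I'(s)=2\lambda^2\langle k\rangle+J_0&+\int_\Omega\pi_s\Big(k\,(\partial_1w)^2+\big(2k(\lambda-\xi)-g_1\big)\partial_1w\Big)\\
&+\int_\Omega\pi_s\Big(|\widetilde\nabla w|^2+2\big(\xi Y-\varphi^{-1}\widetilde\nabla\varphi\big)\cdot\widetilde\nabla w\Big).
\end{align*}
Complete the squares.
The first integral is at least $-\lambda^2\langle k\rangle-c+\lambda\langle g_1\rangle-\frac14\langle g_1^2\rangle$, and the second is at least $-\|\widetilde\nabla\varphi\|_2^2-c$.
This gives \eqref{eI2}.

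Put $\delta=\lambda^{-2/(2+\eta)}$. The trial function $e^{-\varrho/\delta}$ shows that
\[
\lambda^2\langle\varrho^\eta\rangle\le2\lambda^2-\Lambda\le c\,(\lambda^2\delta^\eta+\delta^{-2})\le c\,\lambda^2\delta^\eta .
\]
Choose $g=\varrho^{-\nu'}$ with $0<\nu'<\nu$. Then $g$ belongs to the relevant Lebesgue space, and $\langle g\rangle\ge c^{-1}\delta^{-\nu'}$ by Jensen's inequality.
If $\beta$ is selected, then $d\ge3$.
Polar coordinates on $D$ and on the flat part of $\partial D$ then give
$\int_{\partial D}g\varphi^2\ge c^{-1}\langle\varrho^{-\nu'-1}\rangle\ge c^{-1}\delta^{-\nu'-1}$.
Since $\delta$ is comparable to $t^{2/(2+\eta)}$, the statement follows from \eqref{eQ} if $\eta$ and $\nu-\nu'$ are small enough.
\end{proof}

\begin{remark}
Neither symmetry assumption in Theorem~\ref{t3}(b) can be omitted.
For the matrix $C$ in the proof of Theorem~\ref{t4}(a) and a constant $g_3=B$, inequality \eqref{eQ} gives $Q_t\ge c^{-1}B-c$ for all $t\le\frac18$, in every dimension $d\ge2$.
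Next, if $C$ is the identity, then $e^{x_1-y_1}P_t(x,y)$ is the kernel for constant coefficients with $a=-b$.
\end{remark}

\end{document}
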